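\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}

\title{Singly exponential bounds for coloring intersection graphs\\ of grounded curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suk proved that the intersection graphs of simple families of $x$-monotone curves meeting a vertical line are $\chi$-bounded, and Rok and Walczak proved the same for all outerstring graphs. The known bounds for both classes are doubly exponential in the clique number $k$. We show that $2^{O(k\log k)}$ colors suffice for $x$-monotone curves meeting a vertical line, with no simplicity assumption, and that $2^{O(k\log^2k)}$ colors suffice for every outerstring graph. In particular, the first bound holds for rays and for grounded segments.
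\end{abstract}

\section{Introduction}

We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$. A class of graphs is \emph{$\chi$-bounded} if some function $f$ satisfies $\chi(G)\le f(\omega(G))$ for all its members. Once a class is known to be $\chi$-bounded, the next question is how fast $f$ has to grow.

The \emph{intersection graph} $G(\F)$ of a finite family $\F$ of sets joins two members of $\F$ when they have a common point. Its chromatic number and clique number are denoted by $\chi(\F)$ and $\omega(\F)$. Axis-parallel rectangles \cite{AG} and chords of a circle \cite{Gy} give $\chi$-bounded classes, but arbitrary segments in the plane do not \cite{Paw}. For curves, $\chi$-boundedness returns when they are attached to a common line. A family is \emph{grounded} if its curves lie in a half-plane and each meets the boundary line only at one of its endpoints. The intersection graphs of grounded families are the \emph{outerstring graphs}. A family is \emph{simple} if any two of its curves meet at most once, and cross if they meet at an interior point.

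Following work of McGuinness \cite{McG1,McG2}, Suk \cite{Suk} proved that a simple family of $x$-monotone curves meeting a vertical line, with clique number $k$, can be colored with $2^{O(5^k)}$ colors. Laso\'n, Micek, Pawlik, and Walczak \cite{LMPW} obtained the bound $2^{O(2^k)}$ for all simple grounded families. Rok and Walczak \cite{RW} removed the simplicity condition, with the bound $2^{O(2^{k(k-1)/2})}$. Polynomial bounds are known for some narrower classes, notably circle graphs \cite{DM,Dav} and grounded L-graphs \cite{DKMW}. To our knowledge, however, nothing better than a doubly exponential bound was known even for grounded segments; see the survey in \cite{DKMW}.

In this paper we remove one exponential from these bounds. For the curves considered by Suk, we prove the following.

\begin{theorem}\label{main}
Let $\F$ be a family of $x$-monotone curves, all meeting one vertical line, with $\omega(\F)\le k$. Then $\chi(\F)\le c^k(k!)^6$, where $c$ is an absolute constant. In particular, $\chi(\F)\le 2^{O(k\log k)}$.
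\end{theorem}

\noindent Here two curves may meet any number of times. Monotonicity can also be dropped, at the price of one more logarithm in the exponent.

\begin{theorem}\label{main2}
Every outerstring graph with clique number $k$ has chromatic number at most $2^{O(k\log^2k)}$. The same holds for the intersection graph of any family of curves each of which crosses a fixed line exactly once.
\end{theorem}

\noindent We do not obtain a polynomial bound. The conjecture of Davies, Krawczyk, McCarty, and Walczak \cite{DKMW} that grounded segments admit one remains open, and the best lower bound that we know of for outerstring graphs is $\binom{k+1}{2}$, due to Krawczyk and Walczak \cite{KW}.

Theorem \ref{main} carries over to two consequences drawn in \cite{Suk}, whose dependence on $k$ was also doubly exponential.

\begin{corollary}\label{rays}
A family of rays in the plane with clique number $k$ can be colored with $2^{O(k\log k)}$ colors.
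\end{corollary}

\begin{corollary}\label{logn}
A family of $n\ge2$ $x$-monotone curves with clique number $k$ can be colored with $2^{O(k\log k)}\log n$ colors.
\end{corollary}

\noindent For Corollary \ref{rays}, rotate the plane so that no ray is vertical, and color the rays pointing left and those pointing right separately. Each of the two families meets a distant vertical line. For Corollary \ref{logn}, take a vertical line with at most $n/2$ curves strictly on each side. Color the curves meeting it by Theorem \ref{main}, and color the two sides recursively with a common set of new colors.

Several of our tools come from earlier work. Distance layers were introduced to the subject by Gy\'arf\'as \cite{Gy}, and the greedy division of the ground line by McGuinness \cite{McG1}. Truncating curves so that Dilworth's theorem applies is a device of \cite{Suk,LMPW,RW}, and the word \emph{pillar} is borrowed from \cite{DM,DKMW}. The idea of deleting some crossings to lower the clique number appears in the key lemma of \cite{Suk}, and a related reduction underlies Kierstead's on-line chain partition theorem \cite{Kie}. The new ingredients are the span systems of Lemma \ref{key}, a way to do the deletion with one auxiliary graph where \cite{Suk} uses two (Lemma \ref{delete}), and the amortized construction of a clique in Section \ref{sec:general}.

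\section{Definitions and notation}

A \emph{curve} is a homeomorphic image of $[0,1]$, and it is \emph{$x$-monotone} if no vertical line meets it twice. All families are finite, and logarithms are in base $2$. From now on, a grounded family lies in the half-plane $\mathbb H=\{x\ge0\}$. The endpoint of a curve on the $y$-axis is its \emph{base}.

We may assume that the bases are distinct. Indeed, translate the family one unit to the right, and join each old base by an almost horizontal segment to its own point of the $y$-axis. This preserves the intersection graph and $x$-monotonicity, and it also turns one-point curves into proper ones.

If we cut the curves of Theorem \ref{main} or Theorem \ref{main2} along the given line, we get two grounded families, neither with a larger clique number. Coloring each curve by the pair of colors of its two halves gives a proper coloring. So it is enough to prove the next two theorems.

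\begin{theorem}\label{general}
Let $k\ge2$ and $n=\lceil 40k\log(2k)\rceil$. Every grounded family $\F$ with $\omega(\F)\le k$ satisfies $\chi(\F)<n^{7n}$.
\end{theorem}

\begin{theorem}\label{monotone}
There is an absolute constant $C$ such that every grounded family $\F$ of $x$-monotone curves with $\omega(\F)\le k$ satisfies $\chi(\F)\le C^k(k!)^3$.
\end{theorem}

We identify a grounded curve with the $y$-coordinate of its base when comparing it with other curves or with real numbers. Thus $u<v$, or ``$u$ lies below $v$'', refers to the bases. For $J\subset\R$, we let $\F(J)$ be the set of curves of $\F$ based in $J$. We let $N(u)$ be the set of curves of $\F$, other than $u$, that intersect $u$. If $u$ is $x$-monotone, we view it as a continuous function on $[0,x(u)]$.

A \emph{span system} on $\F$ assigns to each $u\in\F$ an open interval $I(u)\subset\R$, possibly unbounded, such that $u\in I(u)$, and $I(u)\cap I(v)\ne\emptyset$ whenever $u$ and $v$ intersect. We call $I(u)$ the \emph{span} of $u$. The restriction of a span system to a subfamily is again a span system.

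A \emph{set of marks} is a finite nonempty set $M\subset\R$ containing no base. Its \emph{cells} are the components of $\R\setminus M$, and its \emph{blocks} are the closures of the bounded cells. Given $I$ and $M$, a curve $u$ \emph{reaches up} if $I(u)$ contains a block lying above $u$, and it \emph{reaches down} if $I(u)$ contains a block lying below $u$. Two simple facts will be used often.
\begin{itemize}
\item If $u$ reaches up, then $I(u)$ contains the lowest block above $u$. This block depends only on the cell containing $u$. The same holds downwards.
\item If $M'\subset M$, then every block of $M'$ contains a block of $M$. Hence a curve that fails to reach in some direction for $M$ also fails to do so for $M'$.
\end{itemize}

The only topology we need is the following standard consequence of the Jordan curve theorem.

\begin{observation}\label{jordan}
If $A,B\subset\mathbb H$ are disjoint arc-connected sets, then the $y$-axis has no four points $a_1<b_1<a_2<b_2$ with $a_1,a_2\in A$ and $b_1,b_2\in B$.
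\end{observation}

\noindent\textbf{Organization.} Section \ref{sec:comb} collects four combinatorial lemmas. Section \ref{sec:spans} constructs span systems and shows how to use one to delete edges in the $x$-monotone case. Theorem \ref{general} is proved in Section \ref{sec:general}, and Theorem \ref{monotone} in Section \ref{sec:monotone}.

\section{Combinatorial coloring lemmas}\label{sec:comb}

The first two lemmas are versions of the arguments of Gy\'arf\'as \cite{Gy} and McGuinness \cite{McG1}.

\begin{lemma}\label{layers}
Let $G$ be a connected graph and let $v$ be a vertex. For some $d$, the vertices at distance exactly $d$ from $v$ induce a subgraph with chromatic number at least $\chi(G)/2$.
\end{lemma}

\begin{proof}
Distinct layers of the same parity have no edges between them. So one palette serves all even layers, and another serves all odd layers.
\end{proof}

\begin{lemma}\label{marks}
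Let $\beta>0$, and let $M$ be a set of marks with $\chi(\F(J))\le\delta$ for every cell $J$. Then there is a set of marks $M'\subset M$ such that $\chi(\F(J))<\beta+\delta$ for every cell $J$ of $M'$, and $\chi(\F(J))\ge\beta$ for every bounded cell $J$ of $M'$.
\end{lemma}

\begin{proof}
Start with the lowest mark of $M$. After choosing $\mu$, choose the lowest $\mu'\in M$ above $\mu$ for which the curves based in $(\mu,\mu')$ have chromatic number at least $\beta$. Stop when there is no such mark. In each cell of $M'$, the curves outside its top cell of $M$ have chromatic number less than $\beta$.
\end{proof}

\begin{lemma}\label{short}
Let $I$ be a span system on $\F$, and let $M$ be a set of marks with $\chi(\F(J))\le\beta$ for every cell $J$. Then the curves that reach neither up nor down have chromatic number at most $3\beta$.
\end{lemma}

\begin{proof}
Number the cells $J_0<J_1<\cdots$. Suppose that $u\in\F(J_a)$ intersects $v\in\F(J_b)$, where $b\ge a+3$. Then $I(u)\cup I(v)$ is an interval, so it contains the mark between $J_{a+1}$ and $J_{a+2}$. If this mark is in $I(u)$, then $u$ reaches up. If it is in $I(v)$, then $v$ reaches down. Therefore, for the curves in the statement, cells whose indices agree modulo $3$ can share a palette.
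\end{proof}

\begin{lemma}\label{dyadic}
From any $m$ nonempty intervals of integers in $\{1,\dots,n\}$ one can select at least $m/(\log n+1)$ and divide them into groups $T_1,\dots,T_g$ with the following properties. The intervals in each group have a common element. For each $h<g$, some integer lies strictly above all intervals of $T_h$ and strictly below all intervals of $T_{h+1}$.
\end{lemma}

\begin{proof}
In each interval choose an element divisible by the largest possible power $2^e$ of two. Keep the intervals with the most frequent value of $e$, and group them by their chosen elements. Between two different chosen elements there is a multiple of $2^{e+1}$, and it belongs to none of the intervals kept.
\end{proof}

\section{Using span systems}\label{sec:spans}

\subsection{Key lemma}

The next lemma gives a span system with a useful property: the curves whose spans contain $w$, but which avoid $w$, have a common neighbor.

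\begin{lemma}\label{key}
Let $\F$ be a grounded family with $\omega(\F)\le k$. Let $\xi\ge1$, and suppose that $\chi(\F)>2\xi$ and $\chi(N(u))\le\xi$ for all $u\in\F$. Then there are a subfamily $\F'\subset\F$ with $\chi(\F')\ge\chi(\F)/(2k^2)$, a span system $I$ on $\F'$, and a map $s:\F'\to\F\setminus\F'$ such that
\begin{enumerate}
\item[\rm(i)] $s(w)$ intersects $w$ for every $w\in\F'$, and
\item[\rm(ii)] if $u,w\in\F'$ and $w\in I(u)$, then $u\in N(w)\cup N(s(w))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $G(\F)$ is connected. Let $u_0$ be the lowest curve. By Lemma \ref{layers}, for some $d$ the set $\D$ of curves at distance $d$ from $u_0$ has $\chi(\D)\ge\chi(\F)/2>\xi$. This forces $d\ge2$. Let $E$ be the union of the curves at distance at most $d-2$ from $u_0$, and let $U$ be the union of those at distance at most $d-1$. Both sets are compact and arc-connected, and both contain the base of $u_0$. Every curve of $\D$ meets $U$ and avoids $E$.

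For $w\in\D$, let $p(w)$ be the first point of $U$ on $w$, starting from the base. The \emph{head} $h(w)$ is the part of $w$ before $p(w)$. It contains the base of $w$ and is disjoint from $U$. Let $s(w)$ be a curve at distance $d-1$ from $u_0$ that contains $p(w)$.

Every curve $z$ at distance $d-1$ meets $E$. Hence each component of $z\setminus E$ has an end in $E$, and we fix one such end for each component. Let $t(w)$ be the part of $s(w)$ that runs from $p(w)$ to the fixed end of the component containing $p(w)$, including $p(w)$ and excluding that end. The \emph{pillar} of $w$ is the arc-connected set
$$P(w)=h(w)\cup t(w)\cup E.$$
Let $L(w)$ be the union of all arc-connected subsets of $\mathbb H\setminus P(w)$ that contain a point of the $y$-axis strictly between $u_0$ and $w$. We will find a large subfamily on which the sets $L(w)$ are nested.

First consider the relation ``$w<w'$ and $h(w)\cap h(w')=\emptyset$'' on $\D$. It is transitive. Otherwise there would be $w_1<w_2<w_3$ for which $h(w_1)\cup h(w_3)$ is arc-connected and disjoint from the arc-connected set $h(w_2)\cup U$. Since $u_0<w_1<w_2<w_3$, this contradicts Observation \ref{jordan}. The antichains of this order are cliques. By Dilworth's theorem \cite{Dil}, there is a subfamily $\D'\subset\D$ with pairwise disjoint heads and $\chi(\D')\ge\chi(\D)/k$.

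\begin{observation}\label{nested}
Let $w<w'$ be in $\D'$. If $s(w)$ and $s(w')$ are equal or disjoint, then $L(w)\subset L(w')$.
\end{observation}

\begin{proof}
The set $h(w')\cup t(w')$ is a half-open arc starting at the base of $w'$. It meets $P(w)$ exactly in $t(w')\cap t(w)$. This intersection is empty unless $p(w)$ and $p(w')$ lie in the same component of $s(w)\setminus E$, and in that case it is a final part of $t(w')$. So $W=P(w')\setminus P(w)$ is arc-connected and contains the base of $w'$.

Let $A\subset\mathbb H\setminus P(w)$ be arc-connected and contain a point $a$ of the $y$-axis with $u_0<a<w$. If $A$ met $P(w')$, then $A\cup W$ would be arc-connected and disjoint from $P(w)$. As $u_0<a<w<w'$, this is impossible by Observation \ref{jordan}. Hence $A\subset L(w')$.
\end{proof}

Now order $\D'$ by the relation ``$w<w'$ and $L(w)\subset L(w')$''. By Observation \ref{nested}, the curves $s(w)$ belonging to an antichain are distinct and pairwise intersecting. So antichains have size at most $k$, and Dilworth's theorem gives a chain $\F'\subset\D'$ with
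$$\chi(\F')\ge\frac{\chi(\D')}{k}\ge\frac{\chi(\F)}{2k^2}.$$

For $u\in\F'$, let $u^+$ be the lowest $w\in\F'$ above $u$ with $u\cap P(w)=\emptyset$, and let $u^-$ be the highest $w\in\F'$ below $u$ with $u\cap P(w)=\emptyset$. When there is no such curve, set $u^+=\infty$ or $u^-=-\infty$, respectively. Define $I(u)=(u^-,u^+)$.

Property (i) holds by construction, and it gives (ii) when $u=w$. If $w\in I(u)$ and $w\neq u$, then $u$ meets $P(w)$. Since $u$ avoids $E$, it meets $w$ or $s(w)$. This proves (ii).

Finally, suppose that two curves $u<v$ of $\F'$ intersect but have disjoint spans. Then $u<u^+\le v^-<v$, and $u\subset L(u^+)\subset L(v^-)$. Thus the arc-connected set $u\cup v$ avoids $P(v^-)$. Since $u_0<u<v^-<v$, this contradicts Observation \ref{jordan}. So $I$ is a span system.
\end{proof}

\subsection{Deleting edges with a small overlap}

This subsection is needed only for Theorem \ref{monotone}. The spans of a clique have a common point, but to apply Lemma \ref{key} we would like them to share a whole block. For $x$-monotone curves this can be arranged by deleting edges. To stay in the same class of graphs we use a result of Pach and Tomon, stated here for the complements of their ``magical'' graphs.

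\begin{lemma}[{\cite[Section 3]{PT}}]\label{magic}
Let $H$ be a graph with two linear orders $<_1$ and $<_2$ on its vertices. Suppose that whenever $u<_1w<_1v$, $uv\in E(H)$, and $w$ is not the $<_2$-smallest of the three, at least one of $uw$ and $wv$ is an edge. Then $H$ is isomorphic to the intersection graph of a grounded family of $x$-monotone curves.
\end{lemma}

\begin{lemma}\label{delete}
Let $\F$ be a grounded family of $x$-monotone curves. Let integers $\lambda(u)\le\rho(u)$ be given for each $u\in\F$, such that $\lambda(u)\le\rho(v)$ whenever $u<v$ or $u$ intersects $v$. Suppose that for every integer $i$, the curves $u$ with $\lambda(u)\le i\le\rho(u)$ have chromatic number at most $\gamma$. Then there is a partition $\F=\F_0\cup\F_1\cup\F_2$ with $\chi(\F_0)\le5\gamma$, such that for $j=1,2$ the graph $G(\F_j)$ has a spanning subgraph $H_j$ with the following properties.
\begin{enumerate}
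\item[\rm(a)] $H_j$ is isomorphic to the intersection graph of a grounded family of $x$-monotone curves.
\item[\rm(b)] For every clique $\K$ of $H_j$, some integer $i$ satisfies $\lambda(u)<i<\rho(u)$ for all $u\in\K$.
\item[\rm(c)] Every independent set of $H_j$ contains at most three pairwise intersecting curves.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\F$ and $0\le t\le x(u)$, define
$$\varphi_u(t)=\max\{\lambda(w): w\in\F,\ x(w)\ge t,\ w(t)\le u(t)\}.$$
A curve $w$ in this maximum is $u$ itself, or is based below $u$, or intersects $u$. Hence $\lambda(u)\le\varphi_u(t)\le\rho(u)$. Also, $u(t)\le v(t)$ implies $\varphi_u(t)\le\varphi_v(t)$. In particular $\varphi_u(t)=\varphi_v(t)$ if $u(t)=v(t)$.

Let $\F_0$ consist of the curves with $|\varphi_u(t)-\varphi_u(0)|\le2$ for all $t$. If $u,v\in\F_0$ intersect, then $|\varphi_u(0)-\varphi_v(0)|\le4$. The curves with a given value of $\varphi_u(0)$ have chromatic number at most $\gamma$. Using one palette for each residue of $\varphi_u(0)$ modulo $5$, we get $\chi(\F_0)\le5\gamma$.

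Let $\F_1$ consist of the curves with $\varphi_u(t)\ge\varphi_u(0)+3$ for some $t$, and put $g(u)=\varphi_u(0)$ for them. Let $\F_2$ consist of the remaining curves, which satisfy $\varphi_u(t)\le\varphi_u(0)-3$ for some $t$, and put $g(u)=\varphi_u(0)-3$ for them.

Fix $j\in\{1,2\}$; from now on all curves belong to $\F_j$. Then $g(u)\le g(v)$ whenever $u<v$. Let $[a_u(t),b_u(t)]$ be the smallest interval containing $g(u)$, $g(u)+3$, and all values of $\varphi_u$ on $[0,t]$. This interval grows with $t$, and
\begin{equation}\label{eq:ab}
\lambda(u)\le a_u(t)\le g(u),\qquad g(u)+3\le b_u(t)\le\rho(u).
\end{equation}
For $u<v$ and $t\le\min\{x(u),x(v)\}$, the monotonicity of $\varphi$ gives:
\begin{align}
&\text{if $u$ and $v$ do not meet over $[0,t]$, then $a_u(t)\le a_v(t)$ and $b_u(t)\le b_v(t)$;}\label{eq:apart}\\
&\text{if $u$ and $v$ meet over $[0,t]$, then $b_u(t)\ge a_v(t)$.}\label{eq:meet}
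\end{align}
Join two curves $u<v$ in $H_j$ if they intersect and
\begin{equation}\label{eq:edge}
b_u(t)\ge a_v(t)+2\qquad\text{for }t=\min\{x(u),x(v)\}.
\end{equation}
Since the intervals grow, the inequality in (\ref{eq:edge}) follows once it holds for some smaller $t$.

\medskip\noindent\emph{Proof of (a).} We apply Lemma \ref{magic}, with $<_1$ the order of the bases and $<_2$ the order of the values $x(u)$, ties being broken arbitrarily. Let $u<w<v$ with $uv\in E(H_j)$ and $x(w)\ge t=\min\{x(u),x(v)\}$. Since $u$ and $v$ meet over $[0,t]$, the curve $w$ meets at least one of them there.

If $w$ does not meet $u$ over $[0,t]$, then (\ref{eq:apart}) gives $b_w(t)\ge b_u(t)\ge a_v(t)+2$, so $wv\in E(H_j)$. If $w$ does not meet $v$ over $[0,t]$, then $a_w(t)\le a_v(t)\le b_u(t)-2$, so $uw\in E(H_j)$. If $w$ meets both and neither pair is an edge, then
$$b_w(t)\le a_v(t)+1\le b_u(t)-1\le a_w(t),$$
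contrary to (\ref{eq:ab}).

\medskip\noindent\emph{Proof of (b).} Let $u,v\in\K$. If $u<v$, then $\rho(u)\ge\lambda(v)+2$ by (\ref{eq:ab}) and (\ref{eq:edge}). If $u\ge v$, then $\rho(u)\ge g(u)+3\ge g(v)+3\ge\lambda(v)+3$. So $i=1+\max_{v\in\K}\lambda(v)$ works.

\medskip\noindent\emph{Proof of (c).} Suppose that four pairwise intersecting curves are independent in $H_j$. Let $w$ be one of them minimizing $t=x(w)$. Two of the others, say $u<v$, lie on the same side of $w$. If $w<u<v$, then by (\ref{eq:meet}), the absence of the edge $wu$, and (\ref{eq:ab}),
$$a_v(t)\le b_w(t)\le a_u(t)+1\le b_u(t)-2.$$
If $u<v<w$, then in the same way
$$b_u(t)\ge a_w(t)\ge b_v(t)-1\ge a_v(t)+2.$$
In both cases $uv\in E(H_j)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec:general}

Suppose that $\omega(\F)\le k$ and $\chi(\F)\ge n^{7n}$. Note that $n\ge160$ and $n\ge k$. We will pass $n$ times to a subfamily, creating span systems and retiring them along the way. Afterwards we select $k$ of these systems, each of which contributes one curve to a clique of size $k+1$.

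\subsection{A sequence of subfamilies}

Let $M_0$ be a set of marks with at most one base in each cell. We construct families $\F=\G_0\supset\G_1\supset\cdots\supset\G_n$, sets of marks $M_i$, and sets $A_i\subset\{1,\dots,i\}$ of \emph{active} indices, starting with $A_0=\emptyset$. Each $j\in A_i$ comes with a span system $I_j$ on a family $\F_j\supset\G_i$, created in step $j$. We maintain two conditions.
\begin{enumerate}
\item[(I)] If $A_i=\emptyset$, then $M_i=M_0$. Otherwise $M_i\subset M_{i-1}$.
\item[(II)] For each $j\in A_i$ and each direction $\sigma\in\{\text{up},\text{down}\}$, either every curve of $\G_i$ reaches in direction $\sigma$ with respect to $I_j$ and $M_i$, or none does. In the second case we call the pair $(j,\sigma)$ \emph{dead}. For each $j\in A_i$, at most one of its two pairs is dead.
\end{enumerate}
By (I), a dead pair stays dead as long as its index is active.

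In step $i$, put $\delta_i=n^{-5}\chi(\G_{i-1})$. We check below that $\delta_i\ge1$. We perform the first of the following three cases that applies.

\medskip\noindent\emph{Case 1.} Some $u\in\G_{i-1}$ has $\chi(\G_{i-1}\cap N(u))\ge\delta_i$. We set $\G_i=\G_{i-1}\cap N(u)$, $A_i=A_{i-1}$, and $M_i=M_{i-1}$.

\medskip\noindent\emph{Case 2.} There are an index $j\in A_{i-1}$, a block $B$ of $M_{i-1}$, and a side of $B$, such that the curves $u\in\G_{i-1}$ on that side with $B\subset I_j(u)$ have chromatic number at least $\delta_i$. We let $\G_i$ consist of these curves and \emph{retire} $j$, setting $A_i=A_{i-1}\setminus\{j\}$. We put $M_i=M_{i-1}$ if $A_i\ne\emptyset$, and $M_i=M_0$ otherwise.

\medskip\noindent\emph{Case 3.} Neither case above applies. Then
\begin{equation}\label{eq:cells}
\chi(\G_{i-1}(J))\le\delta_i\qquad\text{for every cell $J$ of $M_{i-1}$.}
\end{equation}
If $A_{i-1}=\emptyset$, this holds because $M_{i-1}=M_0$. Otherwise take $j\in A_{i-1}$. By (II), the $I_j$-spans of all curves in $\G_{i-1}(J)$ contain one and the same block next to $J$, so (\ref{eq:cells}) holds because Case 2 does not apply.

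Since Case 1 does not apply, we can use Lemma \ref{key} on $\G_{i-1}$ with $\xi=\delta_i$. It gives a family $\F_i\subset\G_{i-1}$ with $\chi(\F_i)\ge n^5\delta_i/(2k^2)$, a span system $I_i$ on $\F_i$, and a map $s_i:\F_i\to\G_{i-1}\setminus\F_i$. Set $A_i=A_{i-1}\cup\{i\}$. By (\ref{eq:cells}) and Lemma \ref{marks}, there is a set of marks $M_i\subset M_{i-1}$ such that $\chi(\F_i(J))\le9n\delta_i$ for every cell $J$ of $M_i$, and
\begin{equation}\label{eq:blocks}
\chi(\F_i(B))\ge8n\delta_i\qquad\text{for every block $B$ of $M_i$.}
\end{equation}

Remove from $\F_i$ every curve that, for some $j\in A_i$, reaches in neither direction with respect to $I_j$ and $M_i$. By Lemma \ref{short}, the removed curves have chromatic number at most $27n^2\delta_i\le n^5\delta_i/(4k^2)$. So the remaining family $\F_i'$ has $\chi(\F_i')\ge\chi(\G_{i-1})/(4k^2)$.

For $u\in\F_i'$, let $\Sigma(u)$ be the set of pairs $(j,\sigma)$ with $j\in A_i$, not dead before this step, such that $u$ does not reach in direction $\sigma$ with respect to $I_j$ and $M_i$. There are at most $2n$ pairs, so the sum of $(2n)^{-|\Sigma|}$ over all sets $\Sigma$ of pairs is at most $(1+\frac1{2n})^{2n}<3$. Hence for some $\Sigma$, the family $\G_i=\{u\in\F_i':\Sigma(u)=\Sigma\}$ satisfies
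$$\chi(\G_i)\ge\frac{\chi(\F_i')}{3(2n)^{|\Sigma|}}\ge\frac{\chi(\G_{i-1})}{12k^2(2n)^{|\Sigma|}}.$$
Conditions (I) and (II) hold, and the pairs that die in this step are exactly those in $\Sigma$. This completes Case 3.

\medskip
Each step divides the chromatic number by at most $n^5$, times a factor $2n$ for each pair that dies. At most one pair dies for each index. So at every stage
$$\chi(\G_i)\ge n^{7n}\cdot n^{-5n}(2n)^{-n}=(n/2)^n\ge n^5,$$
which justifies the assumption $\delta_i\ge1$ in the next step.

Finally, let $\G_{n+1}$ consist of any one curve of $\G_n$. For each index $j$ at which Case 3 occurred, the \emph{lifetime} $\{i:j\in A_i\}$ is an interval of integers $[j,e_j]\subset[1,n]$. We record two facts about $j$.
\begin{enumerate}
\item[(L1)] There is a direction $\sigma_j$ such that, for every $i\in[j,e_j]$, all curves of $\G_i$ reach in direction $\sigma_j$ with respect to $I_j$ and $M_i$.
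\item[(L2)] There is a block $B_j$ of $M_{e_j}$ such that $B_j\subset I_j(u)$ for all $u\in\G_{e_j+1}$, and all of $\G_{e_j+1}$ lies on one side of $B_j$.
\end{enumerate}
For (L1), take a pair that is not dead after step $e_j$. Fact (L2) comes from the retirement of $j$ if $e_j<n$, and from (II) if $e_j=n$. The \emph{type} of $j$ consists of the direction $\sigma_j$ and the side in (L2). There are four types.

\subsection{Extending a clique}

\begin{lemma}\label{extend}
Let $t_1<\cdots<t_r$ be indices of the same type whose lifetimes have a common element, and let $e=\max_q e_{t_q}$. If $\G_{e+1}$ contains a nonempty clique $\K$, then $\G_{t_1-1}$ contains a clique of size $|\K|+r$.
\end{lemma}

\begin{proof}
For $p=r,r-1,\dots,1$, we construct a clique $\K_p\subset\G_{t_p}$ of size $|\K|+r-p$ and a block $D_p$ of $M_{t_p}$ such that
\begin{equation}\label{eq:cover}
D_p\subset I_{t_q}(u)\qquad\text{for all $u\in\K_p$ and all $q\le p$.}
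\end{equation}

Take $\K_r=\K$. By (L2) and the equality of types, $\K$ lies on the same side of all the blocks $B_{t_q}$, say below them. Let $B_j$ be the one among them with the lowest upper endpoint. For $u\in\K$, the interval $I_{t_q}(u)$ contains $u$ and $B_{t_q}$, so it contains $B_j$. The index $j$ is active throughout $[t_r,e_j]$, so $M_{e_j}\subset M_{t_r}$ by (I). Hence $B_j$ contains a block $D_r$ of $M_{t_r}$, as required.

Now suppose that $\K_p$ and $D_p$ are given, and write $t=t_p$ and $\delta=\delta_t$. Case 3 occurred in step $t$, and $t_1,\dots,t_{p-1}\in A_{t-1}$. Let $\mu_0<\cdots<\mu_m$ be the marks of $M_{t-1}$ in $D_p$. They divide $D_p$ into the blocks $C_i=[\mu_{i-1},\mu_i]$ of $M_{t-1}$. By (\ref{eq:cells}) and (\ref{eq:blocks}), we have $m\ge8n$. Discard the following curves from $\F_t(D_p)$.
\begin{itemize}
\item The curves based in the first three or the last three of the blocks $C_i$. By (\ref{eq:cells}), they have chromatic number at most $6\delta$.
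\item The members of $\K_p$ and their neighbors. Since $|\K_p|\le k$ and Case 1 did not apply in step $t$, they have chromatic number at most $k+k\delta\le2k\delta$.
\item For each $q<p$, the curves above $C_3$ whose $I_{t_q}$-span contains $C_3$, and the curves below $C_{m-2}$ whose $I_{t_q}$-span contains $C_{m-2}$. Since Case 2 did not apply in step $t$, together they have chromatic number at most $2n\delta$.
\end{itemize}
As $6+2k+2n<8n$, inequality (\ref{eq:blocks}) shows that some curve $w\in\F_t(D_p)$ is not discarded. It satisfies
\begin{equation}\label{eq:local}
I_{t_q}(w)\subset(\mu_2,\mu_{m-2})\qquad\text{for all }q<p.
\end{equation}

Let $v=s_t(w)\in\G_{t-1}\setminus\F_t$. For every $u\in\K_p$ we have $w\in D_p\subset I_t(u)$ and $u\notin N(w)$. By Lemma \ref{key}(ii), $u$ intersects $v$. Therefore $\K_{p-1}=\K_p\cup\{v\}$ is a clique in $\G_{t-1}$ with one more member. If $p=1$, this is the clique we want.

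If $p>1$, then $\K_{p-1}\subset\G_{t_{p-1}}$, and it remains to find $D_{p-1}$. Since $v$ intersects $w$, the span $I_{t_q}(v)$ meets $I_{t_q}(w)$ for every $q<p$. We claim that one of the blocks $C_i$ lies in all these spans of $v$.
\begin{itemize}
\item If $v<\mu_1$, then by (\ref{eq:local}) they all contain $C_2$.
\item If $v>\mu_{m-1}$, then by (\ref{eq:local}) they all contain $C_{m-1}$.
\item Otherwise $v$ is based in some $C_i$ with $2\le i\le m-1$. Apply (L1) to $v\in\G_{t-1}$. The spans all contain $C_{i+1}$ if the common direction $\sigma_{t_q}$ is up, and they all contain $C_{i-1}$ if it is down.
\end{itemize}
The block just found lies in $D_p$. Since $M_{t-1}\subset M_{t_{p-1}}$ by (I), it contains a block $D_{p-1}$ of $M_{t_{p-1}}$. Then (\ref{eq:cover}) holds for $p-1$.
\end{proof}

\subsection{Counting the steps}

The curves $u$ chosen in the steps of Case 1 pairwise intersect, so there are at most $k$ such steps. Each step of Case 2 retires an index created in Case 3. Hence Case 3 occurs at least $(n-k)/2$ times, and at least $(n-k)/8$ of its indices have the same type.

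Put $\ell=\log(2k)\ge2$. From $40k\ell\le n\le41k\ell$ we get $\log n+1\le 6+\ell+\log\ell\le2\ell+5\le4.5\ell$, and so
$$8k(\log n+1)\le36k\ell\le n-k.$$
Thus Lemma \ref{dyadic}, applied to the lifetimes of the indices of the most frequent type, gives groups $T_1,\dots,T_g$ containing at least $k$ indices in total. Each group satisfies the hypothesis of Lemma \ref{extend}. Moreover, if $t$ is the smallest index in $T_{h+1}$, then $t-1\ge e_j+1$ for every $j\in T_h$.

Start with the one-element clique $\G_{n+1}$, and apply Lemma \ref{extend} to $T_g,T_{g-1},\dots,T_1$ in turn. By the last inequality, the clique produced by one application lies in the family required for the next. We end with a clique of size at least $k+1$ in $\F$. This contradiction proves Theorem \ref{general}. \hfill$\square$

\section{Proof of Theorem \ref{monotone}}\label{sec:monotone}

By Theorem \ref{general}, there is an integer $c_0$ such that every grounded family with clique number at most $3$ can be colored with $c_0$ colors. Set $C=36+2c_0$. We use induction on $k$, the case $k=1$ being clear. Let $k\ge2$ and
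$$\xi=C^{k-1}\bigl((k-1)!\bigr)^3,$$
and let $\F$ be a grounded family of $x$-monotone curves with $\omega(\F)\le k$. We must show that $\chi(\F)\le Ck^3\xi$.

By induction, $\chi(N(u))\le\xi$ for every $u\in\F$. We may assume that $\chi(\F)>2\xi$, so Lemma \ref{key} provides $\F'$, $I$, and $s$. Apply Lemma \ref{marks} with $\delta=1$ and $\beta=k\xi+1$ to a set of marks separating all the bases. We obtain cells $J_0<\cdots<J_m$ such that $\chi(\F'(J_i))\le k\xi+1$ for all $i$, with equality for $0<i<m$.

For $u\in\F'$, let $\lambda(u)$ and $\rho(u)$ be the smallest and the largest $i$ with $I(u)\cap J_i\ne\emptyset$. As $I$ is a span system, $\lambda(u)\le\rho(v)$ whenever $u<v$ or $u$ intersects $v$.

Suppose that $\lambda(u)\le i\le\rho(u)$. Then $u$ is based in $J_i$, or $I(u)$ contains the highest curve of $\F'$ below $J_i$, or $I(u)$ contains the lowest curve of $\F'$ above $J_i$. By Lemma \ref{key}(ii), the curves of each of the last two kinds have chromatic number at most $2\xi$. Hence Lemma \ref{delete} applies to $\F'$ with $\gamma=(k+5)\xi$. Let $\F_0,\F_1,\F_2$ and $H_1,H_2$ be as in that lemma.

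We claim that $\omega(H_j)\le k-1$ for $j=1,2$. Suppose that $\K$ is a clique of size $k$ in $H_j$. By Lemma \ref{delete}(b), some bounded cell $J_i$ is contained in the span of every member of $\K$. The set $\bigcup_{u\in\K}N(u)$ contains $\K$, because $k\ge2$, and it has chromatic number at most $k\xi<\chi(\F'(J_i))$. So some $w\in\F'(J_i)$ is disjoint from all members of $\K$. By Lemma \ref{key}(ii), the curve $s(w)\notin\F'$ intersects all of them. This gives $k+1$ pairwise intersecting curves in $\F$, and the claim follows.

By Lemma \ref{delete}(a) and the induction hypothesis, $H_j$ can be colored with $\xi$ colors. By Lemma \ref{delete}(c), each color class is a grounded family with clique number at most $3$. Therefore $\chi(\F_j)\le c_0\xi$ for $j=1,2$, and
$$\chi(\F)\le2k^2\chi(\F')\le2k^2\bigl(5(k+5)+2c_0\bigr)\xi\le(36+2c_0)k^3\xi=C^k(k!)^3.$$
This proves Theorem \ref{monotone}, and Theorem \ref{main} follows with $c=C^2$. \hfill$\square$

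\end{document}
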